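\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\metric}{\langle \, , \, \rangle}

\title{\textbf{A short proof of the splitting theorem \\
for stable solutions on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina, Mari and Valdinoci proved that a complete manifold with non-negative
Ricci curvature splits off a line if it carries a non-constant stable solution
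of $-\Delta u=f(u)$, under a parabolicity or an energy growth condition. We give
a short, self-contained proof of their theorem, with all of its conclusions. The
proof needs no auxiliary positive solution of the linearized equation, and it
quotes no result from elliptic theory. A single integral inequality shows both
that $u$ has no critical points and that $\nabla u/|\nabla u|$ is parallel.
\end{abstract}

\section*{Introduction and main result}

This paper is about the rigidity that a stable solution of $-\Delta u=f(u)$
imposes on a complete manifold with $\Ricc\ge0$. Our aim is an elementary proof
of the following result, which is Theorem 1 of Farina, Mari and Valdinoci
\cite{FMV}.

\begin{theorem}\label{teo_main}
Consider a complete, non-compact, boundaryless Riemannian manifold
$(M^m,\metric)$ with $\Ricc\ge0$, a function $f\in C^1(\R)$, and a non-constant
stable solution $u\in C^3(M)$ of $-\Delta u=f(u)$. Assume one of the following:
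\begin{itemize}
\item[(i)] $M$ is parabolic and $|\nabla u|$ is bounded;
\item[(ii)] $\displaystyle\int_{B_R}|\nabla u|^2\,\di x=o(R^2\log R)$ as
$R\to+\infty$.
\end{itemize}
Then:
\begin{itemize}
\item[-] $M$ is the Riemannian product $N\times\R$, where $N$ is a complete,
totally geodesic and parabolic hypersurface. For $m\ge3$ one has $\Ricc^N\ge0$,
and for $m=2$ the manifold is a flat $\R^2$ or a flat $\mathbb S^1\times\R$;
\item[-] $u(x,t)=y(t)$ on $N\times\R$, with $y'>0$ and $y''=-f(y)$. In
particular, $\nabla u$ never vanishes.
\end{itemize}
In case (ii) one also has, as $R\to+\infty$,
\begin{equation}\label{growth}
\vol(B_R^N)=o(R^2\log R),\qquad
\int_{-R}^R|y'(t)|^2\,\di t=o\Big(\frac{R^2\log R}{\vol(B_R^N)}\Big).
\end{equation}
\end{theorem}

The proof in \cite{FMV} starts from a positive solution $w$ of
$\Delta w+f'(u)w=0$, provided by the existence theorem of \cite{FCS,MP}. A Picone
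identity then leads to a refined Poincar\'e inequality, which forces
$|\nabla u|$ to be a multiple of $w$ and so excludes critical points. The
splitting is extracted from the geometry of the level sets, with separate
computations for the flow lines and for the Lie derivative of the metric. The
later extensions known to us, to weighted manifolds \cite{BS} and to quasilinear
equations \cite{CFMMR}, also work with $w$.

We dispense with $w$ and with these computations. Let $Q$ be the stability form,
$v=|\nabla u|$ and $\nu=\nabla u/v$. One integration by parts gives, for
compactly supported $\phi$,
\begin{equation}\label{key}
Q(\phi v)+\int_{\{v>0\}}\phi^2v^2|\nabla\nu|^2\,\di x
\ \le\ \int_M v^2|\nabla\phi|^2\,\di x .
\end{equation}
Along suitable cut-offs the right-hand side tends to zero, hence so do both terms
on the left. The second term says that $\nu$ is parallel. The first says, by the
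Cauchy--Schwarz inequality for $Q$, that $v$ itself solves the linearized
equation, and therefore has no zeros. The flow of $\nu$ is then the required
isometry, and the same cut-offs, restricted to slices, show that $N$ is
parabolic. Besides calculus for Lipschitz functions, we use only the Bochner
formula and the Hopf--Rinow theorem.

\begin{remark}
The ingredients have a history. If its first term is discarded, \eqref{key}
follows from the weighted Poincar\'e inequality of Farina, Sire and Valdinoci
\cite{FSiV}. That inequality goes back to Sternberg and Zumbrun \cite{SZ}, and
was applied to symmetry problems in \cite{FarH,FScV}. The use we make of the
first term comes from criticality theory: it is the null sequence argument of
Pinchover \cite[Theorem 1.7]{Pin}, with the ground state alternative of \cite{PT}
replaced by a direct first variation. Criticality was applied to other splitting
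problems in \cite{CMMR}. What we contribute is the observation that these two
ideas, combined in \eqref{key}, make most of the original proof unnecessary.
\end{remark}

\section*{Setting and notations}

As in \cite{FMV}, $M$ is smooth and connected, and $m\ge2$. We fix $o\in M$, put
$r=\dist(o,\cdot)$, and denote by $B_R$ the ball of radius $R$ about $o$. A
superscript $N$ marks the objects that belong to $N$. The symbols $\lip_\loc(M)$
and $\lip_c(M)$ stand for the locally Lipschitz and the compactly supported
Lipschitz functions. For $\xi\in\lip_\loc(M)$ and $\psi\in\lip_c(M)$, set
$$
Q(\xi,\psi)=\int_M\big[\langle\nabla\xi,\nabla\psi\rangle-f'(u)\xi\psi\big]\di x,
\qquad Q(\psi)=Q(\psi,\psi).
$$

\begin{definition}
The solution $u$ is \textbf{stable} if $Q(\psi)\ge0$ for all
$\psi\in C_c^\infty(M)$, or equivalently, by approximation, for all
$\psi\in\lip_c(M)$. A manifold $P$ is \textbf{parabolic} if each compact set
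$K\subseteq P$ has zero capacity:
$$
\inf\Big\{\int_P|\nabla\phi|^2\,\di x\ :\ \phi\in\lip_c(P),\ \phi=1\text{ on }K\Big\}=0 .
$$
\end{definition}

The other usual definitions of parabolicity are equivalent to this one, see
\cite[Theorem 5.1]{Gri}. From now on the assumptions of Theorem \ref{teo_main}
are in force, and we write
$$
v=|\nabla u|\in\lip_\loc(M),\qquad U=\{v>0\},\qquad
\nu=\frac{\nabla u}{v}\ \text{ on }U .
$$

\section*{Some preliminary computations}

The first two lemmata are standard, and we prove them for completeness. One
provides the cut-offs, which in case (ii) are the logarithmic ones also used in
\cite{FMV}.

\begin{lemma}\label{lem_cutoff}
There are $\phi_j\in\lip_c(M)$, $j\ge2$, such that $\phi_j=1$ on $B_j$ and
$\int_Mv^2|\nabla\phi_j|^2\,\di x\to0$.
\end{lemma}

\begin{proof}
Closed balls are compact, so in case (i) this is immediate from the definition.
In case (ii), let $E(s)=\int_{B_s}v^2\,\di x$ and $R=j^2$. Take $\phi_j$ equal to
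$1$ on $B_j$, to $2-2\log r/\log R$ on $B_R\setminus B_j$, and to $0$ elsewhere.
Writing $r^{-2}=R^{-2}+2\int_r^Rs^{-3}\,\di s$ and using Fubini's theorem,
$$
\int_Mv^2|\nabla\phi_j|^2\,\di x
\le\frac{4}{\log^2R}\bigg[\frac{E(R)}{R^2}+2\int_{\sqrt R}^R\frac{E(s)}{s^3}\,\di s\bigg].
$$
Since $E(s)=o(s^2\log s)$, the term in brackets is $o(\log^2R)$.
\end{proof}

The other is the strong minimum principle, with its mean value proof.

\begin{lemma}\label{lem_min}
If $0\le\xi\in\lip_\loc(M)$ and $Q(\xi,\psi)=0$ for all $\psi\in\lip_c(M)$, then
$\xi>0$ or $\xi\equiv0$.
\end{lemma}

\begin{proof}
Let $\xi(p)=0$. The function $h=\frac12\dist(p,\cdot)^2$ is smooth near $p$, and
$\Delta h(p)=m$. For small $\rho>0$, put $V(\rho)=\int_{B_\rho(p)}\xi\,\di x$ and
$\psi=(\frac12\rho^2-h)_+$. The divergence theorem and $Q(\xi,\psi)=0$ give
$$
\rho V'(\rho)=\int_{B_\rho(p)}\diver(\xi\nabla h)\,\di x
=\int_{B_\rho(p)}\xi\,\big[\Delta h-f'(u)\psi\big]\di x\le(m+C\rho)V(\rho),
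$$
with $C$ independent of $\rho$. So $\rho^{-m}e^{-C\rho}V(\rho)$ is non-negative
and non-increasing. It tends to $0$ as $\rho\to0^+$, because $\xi(p)=0$, hence it
vanishes. Thus the closed set $\{\xi=0\}$ is also open, and $M$ is connected.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop_parallel}
The function $v$ is positive on all of $M$, and $\nabla\nu=0$.
\end{proposition}

\begin{proof}
As $\nabla\Delta u=-f'(u)\nabla u$, the Bochner formula for $v^2\in C^2(M)$ reads
$$
\tfrac12\Delta v^2=|\nabla\di u|^2+\Ricc(\nabla u,\nabla u)-f'(u)v^2 .
$$
For $\phi\in\lip_c(M)$ we have, almost everywhere,
$|\nabla(\phi v)|^2=v^2|\nabla\phi|^2+\phi^2|\nabla v|^2
+\frac12\langle\nabla\phi^2,\nabla v^2\rangle$.
Integrating the last term by parts, we find
\begin{equation}\label{identity}
Q(\phi v)+\int_M\phi^2\Big[|\nabla\di u|^2-|\nabla v|^2+\Ricc(\nabla u,\nabla u)\Big]\di x
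=\int_Mv^2|\nabla\phi|^2\,\di x .
\end{equation}
On $U$, the two summands of $\nabla_X\nabla u=X(v)\nu+v\nabla_X\nu$ are
orthogonal, whence $|\nabla\di u|^2-|\nabla v|^2=v^2|\nabla\nu|^2$. Each point
outside $U$ is a minimum of $v$, so $\nabla v=0$ almost everywhere on
$M\setminus U$, and the bracket in \eqref{identity} is non-negative there. Since
$\Ricc\ge0$, this proves \eqref{key}.

Insert in \eqref{key} the functions $\phi_j$ of Lemma \ref{lem_cutoff}. By
stability both terms on the left are non-negative, so both tend to zero:
$$
\nabla\nu=0\ \text{ on }U,\qquad\text{and}\qquad Q(\phi_jv)\to0 .
$$
Now fix $\psi\in\lip_c(M)$. For large $j$, $\phi_j=1$ near the support of $\psi$.
The Cauchy--Schwarz inequality for the non-negative form $Q$ on $\lip_c(M)$ then
yields
$$
Q(v,\psi)^2=Q(\phi_jv,\psi)^2\le Q(\phi_jv)\,Q(\psi)\longrightarrow0 .
$$
Hence $Q(v,\psi)=0$ for every $\psi\in\lip_c(M)$. As $u$ is not constant, Lemma
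\ref{lem_min} gives $v>0$, that is, $U=M$.
\end{proof}

\section*{The splitting theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{teo_main}}]
By Proposition \ref{prop_parallel}, $\nu$ is a parallel unit field on $M$. In
particular it is smooth, Killing and bounded, so its flow $\Phi_t$ exists for all
$t\in\R$ and consists of isometries preserving $\nu$. Let $N$ be the connected
component of $\{u=u(o)\}$ through $o$. It is an embedded hypersurface, closed in
$M$ and therefore complete. Its unit normal $\nu$ is parallel, so $N$ is smooth
and totally geodesic. Give $N\times\R$ the product metric, and define
$$
\Psi:N\times\R\to M,\qquad\Psi(x,t)=\Phi_t(x).
$$
For $X\in T_xN$ and $a\in\R$ we have
$\di\Psi(X+a\partial_t)=\di\Phi_t(X+a\nu)$, so $\Psi$ is a local isometry sending
$\partial_t$ to $\nu$. As $N\times\R$ is complete,
$\Psi\circ\exp_{(o,0)}=\exp_o\circ\,\di\Psi$ on the whole tangent space, and
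$\Psi$ is onto by the Hopf--Rinow theorem.

From $\nabla u=v\nu$ we get $\nabla(u\circ\Psi)=(v\circ\Psi)\,\partial_t$. Since
$N$ is connected, this means that
$$
u(\Psi(x,t))=y(t),\qquad y'(t)=v(\Psi(x,t))>0 .
$$
If $\Psi(x_1,t_1)=\Psi(x_2,t_2)$, then $y(t_1)=y(t_2)$. Thus $t_1=t_2$, and
$x_1=x_2$ because $\Phi_{t_1}$ is injective. Therefore $\Psi$ is an isometry, and
we use it to identify $M$ with $N\times\R$. The equation becomes $y''=-f(y)$. If
$m\ge3$, $\Ricc^N$ is the restriction of $\Ricc$ to $TN$ and is non-negative. If
$m=2$, the complete connected curve $N$ is a line or a circle.

To see that $N$ is parabolic, let $K\subseteq N$ be compact and put
$c=\min_{[0,1]}y'>0$. For large $j$, all the slices
$\phi_j(\cdot,t)\in\lip_c(N)$ with $t\in[0,1]$ equal $1$ on $K$. Hence the
capacity of $K$ in $N$ is at most
$$
\int_0^1\!\!\int_N|\nabla^N\phi_j(\cdot,t)|^2\,\di x^N\di t
\le\frac1{c^2}\int_Mv^2|\nabla\phi_j|^2\,\di x\longrightarrow0 .
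$$

Finally, assume (ii). As in \cite{FMV}, the inclusion
$B_R^N\times(-R,R)\subseteq B_{\sqrt2R}$ gives
$$
\vol(B_R^N)\int_{-R}^R|y'(t)|^2\,\di t
\le\int_{B_{\sqrt2R}}|\nabla u|^2\,\di x=o(R^2\log R).
$$
This is the second estimate in \eqref{growth}. The first follows, since the
integral on the left is at least $c^2$ for $R\ge1$.
\end{proof}

\begin{remark}
The term $Q(\phi v)$ in \eqref{key} cannot be spared. On $\R^2$, the function
$u=\sin x_1$ solves $-\Delta u=u$, satisfies (i) and has $\nabla\nu=0$ on $U$,
yet it has critical points. It is ruled out only by the second use of stability,
in the Cauchy--Schwarz step. That step takes the place of the Liouville-type
argument for the quotient $|\nabla u|/w$, which appears in different forms in
\cite{FMV} and \cite[Theorem 4.5]{PRS} and descends from \cite{BCN,AC}.
\end{remark}

\begin{remark}
Apart from \eqref{growth}, assumptions (i) and (ii) enter only through Lemma
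\ref{lem_cutoff}. All the other conclusions of Theorem \ref{teo_main} therefore
hold whenever such cut-offs exist, that is, whenever $M$ is parabolic with
respect to the measure $|\nabla u|^2\di x$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio and X. Cabr\'e, Entire solutions of semilinear elliptic
equations in $\R^3$ and a conjecture of De Giorgi, \emph{J. Amer. Math. Soc.} 13
(2000), 725--739.

\bibitem{BS} M. Batista and J. I. Santos, Rigidity of manifolds admitting stable
solutions of an elliptic problem, arXiv:1802.03614.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative
properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4)} 25 (1997), 69--94.

\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, Criticality,
splitting theorems under spectral Ricci bounds and the topology of stable minimal
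hypersurfaces, arXiv:2412.12631.

\bibitem{CFMMR} G. Colombo, A. Farina, M. Magliaro, L. Mari and M. Rigoli, On the
classification of capillary graphs in Euclidean and non-Euclidean spaces,
arXiv:2512.17813.

\bibitem{FarH} A. Farina, \emph{Propri\'et\'es qualitatives de solutions
d'\'equations et syst\`emes d'\'equations non-lin\'eaires}, Habilitation \`a
diriger des recherches, Paris VI, 2002.

\bibitem{FMV} A. Farina, L. Mari and E. Valdinoci, Splitting theorems, symmetry
results and overdetermined problems for Riemannian manifolds, \emph{Comm. Partial
Differential Equations} 38 (2013), 1818--1862; arXiv:1210.5720.

\bibitem{FScV} A. Farina, B. Sciunzi and E. Valdinoci, Bernstein and De Giorgi
type problems: new results via a geometric approach, \emph{Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5)} 7 (2008), 741--791.

\bibitem{FSiV} A. Farina, Y. Sire and E. Valdinoci, Stable solutions of elliptic
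equations on Riemannian manifolds, \emph{J. Geom. Anal.} 23 (2013), 1158--1172;
arXiv:0809.3025.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable
minimal surfaces in $3$-manifolds of nonnegative scalar curvature, \emph{Comm.
Pure Appl. Math.} 33 (1980), 199--211.

\bibitem{Gri} A. Grigor'yan, Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer.
Math. Soc.} 36 (1999), 135--249.

\bibitem{MP} W. F. Moss and J. Piepenbrink, Positive solutions of elliptic
equations, \emph{Pacific J. Math.} 75 (1978), 219--226.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Vanishing and
finiteness results in geometric analysis}, Progress in Mathematics 266,
Birkh\"auser, 2008.

\bibitem{Pin} Y. Pinchover, A Liouville-type theorem for Schr\"odinger operators,
\emph{Comm. Math. Phys.} 272 (2007), 75--84; arXiv:math/0512431.

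\bibitem{PT} Y. Pinchover and K. Tintarev, A ground state alternative for
singular Schr\"odinger operators, \emph{J. Funct. Anal.} 230 (2006), 65--77.

\bibitem{SZ} P. Sternberg and K. Zumbrun, A Poincar\'e inequality with
applications to volume-constrained area-minimizing surfaces, \emph{J. Reine
Angew. Math.} 503 (1998), 63--85.

\end{thebibliography}

\end{document}
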